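\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz,framed}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\definecolor{shadecolor}{gray}{0.9}
\newcommand{\dia}[1]{\vcenter{\hbox{\begin{tikzpicture}[scale=0.5]\footnotesize #1\end{tikzpicture}}}}
\tikzset{ov/.style={preaction={draw=white,line width=4pt},thick},
 bx/.style={draw,thick,fill=white,inner sep=2pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\LTr}{LTr}
\DeclareMathOperator{\RTr}{RTr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opp}{^{\mathrm{opp}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
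\newcommand{\cF}{\mathcal F}
\newcommand{\BA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\BR}{\mathbf R}
\newcommand{\mm}{\mathbf m}
\newcommand{\dA}{d_{\mathbf A}}
\newcommand{\dB}{d_{\mathbf B}}
\newcommand{\dR}{d_{\mathbf R}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{The braided product of two full centres\\[2mm]
\Large (a short computation of its central projections)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The braided product of the full centres of two simple Q-systems in a modular C* tensor category defines a von Neumann algebra with finite-dimensional centre. Bischoff, Kawahigashi, Longo and Rehren showed that its minimal central projections are given by an explicit formula in terms of the irreducible bimodules between the two Q-systems. We give a short proof of their theorem, including the formula. A single identity shows that, before the centres are taken, the relevant convolution algebra consists of the endomorphisms of the free bimodules. The projections in question are then the isotypic projections. The proof needs no count of bimodules, no tensor product of bimodules and no Drinfeld centre.
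\end{abstract}

\section{Introduction}

A Q-system encodes a finite-index extension $N\subset M$ of an infinite factor by an endomorphism of $N$ and two intertwiners \cite{L94}. A Q-system $\BA$ in a modular category $\cC$ has a full centre $Z[\BA]$, which is a commutative Q-system in $\cC\boxtimes\cC\opp$. It is cut out by a projection from the product $R[\BA]$ of $\BA$ with the canonical Q-system. In conformal quantum field theory, full centres describe maximal two-dimensional theories, and the minimal central projections of the braided product of two of them describe the phase boundaries between these theories \cite{BKLR2}.

Bischoff, Kawahigashi, Longo and Rehren \cite[Thm.~4.44]{BKLR}, building on \cite{FFRS06,FFRS07,KR08}, computed these projections. They are multiples of certain ring-shaped intertwiners, one for each irreducible $\BA$-$\BB$-bimodule (Thm.~\ref{t:main} below). Their proof derives an orthogonality relation from the fusion of bimodules, and deduces idempotency from the positivity of an auxiliary operator. To see that no projection is missing, it imports the number of irreducible bimodules from the theory of modular invariants \cite{EP03}, cf.\ also \cite{FRS02}.

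A more structural approach has become available since. Bischoff and Jones \cite{BJ} found the convolution idempotents for the canonical Lagrangian algebra in the Drinfeld centre of a spherical fusion category, and Jones and Yang \cite[Sect.~3.1]{JY} carry this analysis over to pairs of Lagrangian algebras. To reach Thm.~\ref{t:main} along these lines, one uses the equivalence of $\cC\boxtimes\cC\opp$ with the Drinfeld centre \cite{M03}, the Morita invariance of the latter \cite{S01}, and the description of full centres in these terms \cite{D10}. One must then still follow the idempotents through these equivalences to obtain the formula. In the Euclidean setting, the analogous ``classifying algebra for defects'' was derived from the factorization of correlators \cite{FSS}.

The proof given here uses none of these results. We compute the convolution algebra of the larger pair $R[\BA]$, $R[\BB]$. This algebra is noncommutative in general, but easier to handle. Convolution of a ring with any intertwiner gives again a ring (Lemma~\ref{l:slide}), and by modularity the unit is a sum of rings. So every intertwiner is a sum of rings. This identifies the algebra with the endomorphisms of the free bimodules (Prop.~\ref{p:fourier}). Its isotypic projections are visibly orthogonal idempotents, and they turn out to be the operators of the theorem (Prop.~\ref{p:idem}). The number of bimodules and the dimension of the full centre come out as by-products.

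The tools are familiar. Ring operators and their composition rule are those of \cite{FFRS07,FRS07,KR08}. The map $\cF$ of Prop.~\ref{p:fourier} is a version of the modular $S$-transformation, which was interpreted as a Fourier transform by Lyubashenko and Majid \cite{LM} and used in connection with full centres by Kong and Runkel \cite{KR09}. That it exchanges two products is the mechanism behind the Verlinde formula, and Lemma~\ref{l:slide} is a variant of the usual handle slide. Our contribution is to apply it to $R[\BA]$ and $R[\BB]$, and to observe that this suffices for the whole theorem.

Sect.~\ref{s:prelim} fixes the notation and proves the elementary facts about bimodules that we need. We take for granted the standard traces, the unitarity of the $S$-matrix, and the three constructions which enter the statement of the theorem: the extension defined by a Q-system, the canonical Q-system, and the centre of a Q-system. Sect.~\ref{s:main} contains the theorem and its proof.

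\section{Q-systems and bimodules}\label{s:prelim}

\subsection{Modular tensor categories}

Throughout, $\cC$ is a modular C* tensor category, and $\cC\boxtimes\cC\opp$ is realized as a full subcategory of the endomorphisms of an infinite factor $N$. We identify $\beta\in\cC$ with $\beta\otimes\id$. Sums over $\rho$ or $\sigma$ run over representatives of the irreducible sectors of $\cC$. The monoidal product of intertwiners is $\times$, and composition is juxtaposition, so that $ab\times c$ means $(ab)\times c$. The braiding is $\eps=\eps^+$, and $\eps^-_{\beta,\gamma}=\eps_{\gamma,\beta}^*$.

Standard solutions of the conjugacy relations define the left trace $\LTr_\beta:\Hom(\beta\mu,\beta\lambda)\to\Hom(\mu,\lambda)$, and likewise the right trace $\RTr_\beta$ \cite{LRo}. These are cyclic in the traced factor, and $\LTr_{\beta\gamma}=\LTr_\gamma\LTr_\beta$. On $\Hom(\beta,\beta)$ both give the same faithful positive trace $\Tr$, with $\Tr 1_\beta=\dim(\beta)$.

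Modularity is used only through the relation
\begin{equation}\label{kill}
\sum_\rho\dim(\rho)\LTr_\rho(\eps_{\sigma,\rho}\eps_{\rho,\sigma})=\delta_{\sigma,\id}\dim(\cC)\cdot1_\sigma,
\qquad \dim(\cC)=\sum_\rho\dim(\rho)^2 .
\end{equation}
It says that the vacuum row of the $S$-matrix is orthogonal to the other rows \cite{R89}, \cite[Sect.~3.1]{BK}.

\subsection{Q-systems and extensions}

A {\bf Q-system} $\BA=(A,w,x)$ consists of an object $A$ and intertwiners $w\in\Hom(\id,A)$, $x\in\Hom(A,AA)$ with the unit, associativity and Frobenius properties
\begin{gather*}
(w^*\times1)x=(1\times w^*)x=1,\qquad (x\times1)x=(1\times x)x,\\
xx^*=(1\times x^*)(x\times1)=(x^*\times1)(1\times x),
\end{gather*}
normalized by $w^*w=\dA$ and $x^*x=\dA\cdot1$, where $\dA^2=\dim(A)$. With $r=xw$, the pair $(r,r)$ is a standard solution for $A$, and $x^*=(r^*\times1)(1\times x)=(1\times r^*)(x\times1)$. Hence
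\begin{equation}\label{trx}
\LTr_A(x^*)=\RTr_A(x^*)=r^*x=\dA\cdot w^*,\qquad \LTr_A(xx^*)=\dA\cdot1_A .
\end{equation}
The associated {\bf extension} $N\subset M$ \cite{L94} consists of the elements $nv$, with $n\in N$ uniquely determined, subject to
\begin{equation}\label{ext}
vn=A(n)v,\qquad v^2=xv,\qquad v^*=r^*v,\qquad w^*v=1 .
\end{equation}
In particular, $qv\in N'\cap M$ iff $q\in\Hom(A,\id)$. The Q-system is {\bf simple} if $M$ is a factor, and {\bf commutative} if $\eps_{A,A}x=x$. The {\bf braided products} of $\BA=(A,w_A,x_A)$ and $\BB=(B,w_B,x_B)$ are
\[
\BA\times^\pm\BB=\big(AB,\;w_A\times w_B,\;(1_A\times\eps^\pm_{A,B}\times1_B)(x_A\times x_B)\big).
\]

For any object $\rho$, we define the {\bf convolution} on $\Hom(\rho B,A\rho)$ by
\begin{equation}\label{conv}
f*g=(x_A^*\times1_\rho)(1_A\times g)(f\times1_B)(1_\rho\times x_B).
\end{equation}
Its unit is $e_\rho=w_A\times1_\rho\times w_B^*$. For $\rho=\id$ it is the usual product $f*g=x_A^*(f\times g)x_B$ on $\Hom(B,A)$.

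\subsection{Bimodules}

An $\BA$-$\BB$-{\bf bimodule} is a pair $\mm=(\beta,m)$ with $m\in\Hom(\beta,A\beta B)$ such that
\[
(w_A^*\times1_\beta\times w_B^*)m=1_\beta,\qquad (1_A\times m\times1_B)m=(x_A\times1_\beta\times x_B)m .
\]
A morphism $\mm\to\mm'$ is an intertwiner $s$ with $(1\times s\times1)m=m's$. We put
\[
m_l=(1_{A\beta}\times w_B^*)m,\qquad m_r=(w_A^*\times1_{\beta B})m,\qquad
m^\flat=(1_{A\beta}\times r_B^*)(m\times1_B),
\]
so that $m=(m_l\times1_B)m_r$ and $m^\flat\in\Hom(\beta B,A\beta)$. The bimodule is {\bf standard} if $m^*m=\dA\dB\cdot1_\beta$. The {\bf trivial} $\BA$-$\BA$-bimodule has $\beta=A$ and $m_l=m_r=x_A$.

\begin{lemma}\label{l:bim}
{\rm(i)} Every bimodule is equivalent to a standard one.\\
{\rm(ii)} Adjoints of morphisms between standard bimodules are morphisms. A standard bimodule is an orthogonal sum of irreducible ones, and satisfies $m^\flat=m_lm_r^*$.\\
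{\rm(iii)} The trivial bimodule of a simple Q-system is irreducible.
\end{lemma}

\begin{proof}
(i) The operator $h=m^*m$ is invertible because $m$ has a left inverse, and $m^*(1\times h\times1)m=\dA\dB\cdot h$. So $(1\times h^{1/2}\times1)mh^{-1/2}$ is standard.

(ii) Let $\check m=(r_A^*\times1_\beta\times r_B^*)(1_A\times m\times1_B)$. Then $\check mm=\dA\dB\cdot 1=m^*m$ by \eqref{trx}, and $\Tr(\check m\check m^*)=\Tr(mm^*)$. Thus $\Tr\big((m^*-\check m)(m^*-\check m)^*\big)=0$, that is, $m^*=\check m$. A morphism $s$ satisfies $s\check m=\check m'(1\times s\times1)$, so $s^*$ is a morphism. The endomorphisms of $\mm$ therefore form a finite-dimensional C* algebra, which gives the decomposition. Moreover $m_r^*=\check m(w_A\times1)=(1_\beta\times r_B^*)(m_r\times1_B)$, which gives $m^\flat=m_lm_r^*$.

(iii) If $u$ is an endomorphism, then $q=w^*u$ satisfies $(q\times1)x=u=(1\times q)x$. By \eqref{ext}, $qv$ is central. So $q$ is a multiple of $w^*$, and $u$ is a scalar.
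\end{proof}

From now on, bimodules are standard. The {\bf free} bimodule over $\rho$ is $(A\rho B,\,x_A\times1_\rho\times x_B)$. We denote its algebra of endomorphisms by $\End_{\BA\BB}(A\rho B)$. The next lemma is Frobenius reciprocity.

\begin{lemma}\label{l:free}
{\rm(i)} The map $t\mapsto s=(1_A\times t\times1_B)m$ is a bijection from $\Hom(\beta,\rho)$ onto the morphisms $\mm\to A\rho B$.\\
{\rm(ii)} The map
\[
f\mapsto\wt f=(x_A^*\times1_{\rho B})(1_A\times f\times1_B)(1_{A\rho}\times x_B)
\]
is a bijection from $\Hom(\rho B,A\rho)$ onto $\End_{\BA\BB}(A\rho B)$, and it takes $f*g$ to $\wt g\wt f$.\\
{\rm(iii)} If $s,s'$ correspond to $t,t'$ as in {\rm(i)}, then $ss'^*=\wt f$ with $f=(1_A\times t)m^\flat(t'^*\times1_B)$, and $\Tr(ss'^*)=\dA\dB\Tr(tt'^*)$.
\end{lemma}

\begin{proof}
(i) The inverse is $s\mapsto(w_A^*\times1_\rho\times w_B^*)s$.

(ii) $\wt f$ is a morphism by the Frobenius property of $\BA$ and the associativity of $\BB$. Put $\Phi(u)=(1_{A\rho}\times w_B^*)u(w_A\times1_{\rho B})$. The unit property gives $\Phi(\wt f)=f$ and $\Phi(\wt g\wt f)=f*g$. An endomorphism $u$ satisfies $(x_A^*\times1)(1_A\times u)=u(x_A^*\times1)$ and $(u\times1_B)(1\times x_B)=(1\times x_B)u$, whence $\wt{\Phi(u)}=u$.

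(iii) One reads off $\Phi(ss'^*)=(1_A\times t)m_lm_r^*(t'^*\times1_B)$. By \eqref{trx},
\[
\LTr_A\RTr_B(\wt f)=\dA\dB\cdot(w_A^*\times1_\rho)f(1_\rho\times w_B)=\dA\dB\cdot tt'^* .\qedhere
\]
\end{proof}

\subsection{The full centre}\label{s:full}

For $f\in\Hom(\beta\mu,\lambda\beta)$, the {\bf ring operator} is
\[
L(f)=\LTr_\beta(\eps_{\lambda,\beta}f)\in\Hom(\mu,\lambda).
\]
For a bimodule $\mm$, the intertwiner $D_\mm$ of \cite{KR08,BKLR} is by definition $L(m^\flat)$.

The {\bf canonical Q-system} $\BR=(\Theta,W,X)$ \cite{LR95} is a commutative Q-system in $\cC\boxtimes\cC\opp$ with $\Theta\simeq\bigoplus_\sigma\sigma\otimes\bar\sigma$, so that $\dR^2=\dim(\cC)$. We shall not need the formula for $X$. For $\gamma,\gamma',A,B\in\cC$, the decomposition of $\Theta$ gives
\begin{gather}
\Hom(\gamma,\Theta\gamma')=W\times\Hom(\gamma,\gamma'),\label{R1}\\
\dim\Hom(B\Theta,A\Theta)=\sum_\rho\dim\Hom(B\rho,A\rho)=\sum_\rho\dim\Hom(\rho B,A\rho),\label{R2}\\
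\sum_\rho\dim(\rho)\LTr_\rho(\eps_{\Theta,\rho}\eps_{\rho,\Theta})=\dR\cdot WW^* .\label{R3}
\end{gather}
The last equation is \eqref{kill}, since $\dR^{-1}WW^*$ is the projection onto $\id\prec\Theta$.

Let $\BA$, $\BB$ be Q-systems in $\cC$, and abbreviate
\begin{equation}\label{ell}
\ell_\gamma=(\eps_{\gamma,\Theta}\times1_\Theta)(1_\gamma\times X)
=(1_\Theta\times\eps_{\gamma,\Theta}^*)(X\times1_\gamma)\eps_{\gamma,\Theta}\in\Hom(\gamma\Theta,\Theta\gamma\Theta).
\end{equation}
The Q-system $R[\BA]=\BA\times^+\BR=(A\Theta,\wh w_A,\wh x_A)$ has dimension $\dA\dR$, and
\[
\wh w_A=w_A\times W,\qquad \wh x_A=(1_A\times\ell_A)(x_A\times1_\Theta).
\]
An $\BA$-$\BB$-bimodule $\mm$ gives an $R[\BA]$-$R[\BB]$-bimodule $R[\mm]=(\beta\Theta,\wh m)$ with
\begin{equation}\label{Rm}
\wh m_l=(1_A\times\ell_\beta)(m_l\times1_\Theta),\qquad \wh m_r=(1_\beta\times\ell_B)(m_r\times1_\Theta).
\end{equation}
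It is standard, because $\wh m$ is $m\times(X\times1)X$ followed by a braid. If $\mm$ is trivial, so is $R[\mm]$.

The {\bf full centre} $Z[\BA]$ is the left centre of $R[\BA]$. We recall its definition from \cite{FFRS06} (see Prop.~2.37 and Lemma~3.10 there), in the C* normalization of \cite{BKLR}. The normalized ring operator of the trivial bimodule,
\begin{equation}\label{defP}
P=P_A=(\dA\dR)^{-1}L(\wh x\wh x^*)=(\dA\dR)^{-1}(\wh r^*\times1)(1\times\eps_{A\Theta,A\Theta}\,\wh x)\wh x,
\end{equation}
is a projection with $P\wh w=\wh w$ and $(P\times1)\wh xP=(1\times P)\wh xP$. In particular,
\begin{equation}\label{Pr}
(P\times1)\wh r=(1\times P)\wh r,\qquad \wh r=\wh x\wh w .
\end{equation}
Choose an isometry $S=S_A\in\Hom(\Theta^A,A\Theta)$ with $SS^*=P$. Put $n=S^*\wh x^*(P\times P)\wh xS$ and $d=d_{Z[\BA]}=\dim(\Theta^A)^{1/2}$. Then $Z[\BA]=(\Theta^A,W^A,X^A)$ is the commutative Q-system with
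\begin{equation}\label{defZ}
W^A=d^{-\frac12}\cdot n^{\frac12}S^*\wh w,\qquad
X^A=d^{\frac12}\cdot(n^{-\frac12}S^*\times n^{-\frac12}S^*)\wh xSn^{\frac12}.
\end{equation}
For simple $\BA$ and $\BB$, the restriction of $R[\mm]$ to the full centres is $R[\mm]|_Z=(\beta\Theta,m_Z)$, where
\begin{equation}\label{defres}
m_Z=\Big(\frac{\dA\dR\cdot\dB\dR}{d_{Z[\BA]}\,d_{Z[\BB]}}\Big)^{\frac12}\cdot(S_A^*\times1_{\beta\Theta}\times S_B^*)\,\wh m .
\end{equation}

\section{The braided product of two full centres}\label{s:main}

\subsection{The centre as a convolution algebra}

As in \cite{BKLR}, the problem is first translated into the category.

\begin{lemma}\label{l:chi}
Let $(\Theta_i,W_i,X_i)$, $i=1,2$, be commutative Q-systems, $R_i=X_iW_i$, and let $M=NV$ be the extension defined by either of their braided products. Then $M'\cap M=N'\cap M$, and
\[
\chi(T)=R_1^*(1\times T)V
\]
is an algebra isomorphism from $(\Hom(\Theta_2,\Theta_1),*)$ onto $M'\cap M$. It satisfies $\chi(T)^*=\chi(F(T))$, where $F(T)=(1\times R_2^*)(1\times T^*\times1)(R_1\times1)$.
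\end{lemma}

\begin{proof}
By Frobenius reciprocity, $\chi$ is a linear bijection onto $N'\cap M$. Put $V_1=(1\times W_2^*)V$, $V_2=(W_1^*\times1)V$, and $\eps_{ij}=\eps_{\Theta_i,\Theta_j}$. The relations \eqref{ext} for $V$ and the unit property give
\[
V_in=\Theta_i(n)V_i,\quad V_i^2=X_iV_i,\quad V_i^*=R_i^*V_i,\quad V_1V_2=V,\quad V_2V_1=\eps^\pm_{12}V .
\]
By commutativity, $V_i^2=\eps^+_{ii}V_i^2=\eps^-_{ii}V_i^2$. Therefore
\begin{align*}
VV_1&=\Theta_1(\eps^\pm_{12})\eps^\pm_{11}\,V_1V=\eps^\pm_{\Theta_1,\Theta_1\Theta_2}V_1V,\\
VV_2&=\Theta_1(\eps^\mp_{22})\eps^\mp_{21}\,V_2V=\eps^\mp_{\Theta_2,\Theta_1\Theta_2}V_2V .
\end{align*}
For $q\in\Hom(\Theta_1\Theta_2,\id)$, naturality now gives $qV\cdot V_i=\Theta_i(q)V_iV=V_i\cdot qV$. So $N'\cap M$ is central. Since $\chi(T)=V_1^*TV_2$ is central,
\[
\chi(T)\chi(T')=V_1^*\chi(T)T'V_2=V_1^*X_1^*(T\times T')X_2V_2=\chi(T*T').
\]
Finally, $\chi(T)^*=V_2^*T^*V_1=R_2^*(1\times T^*)\eps^\pm_{12}V=R_2^*(T^*\times1)V=\chi(F(T))$, where we used $R_2^*\eps_{22}^\pm=R_2^*$.
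\end{proof}

\begin{shaded}
\begin{theorem}[{\cite[Thm.~4.44]{BKLR}}]\label{t:main}
Let $\BA$ and $\BB$ be simple Q-systems in the modular C* tensor category $\cC$, and let $N\subset M$ be the extension defined by $Z[\BA]\times^\pm Z[\BB]$, for either sign. Then $M'\cap M=N'\cap M$. As $\mm=(\beta,m)$ runs over the inequivalent irreducible $\BA$-$\BB$-bimodules, the intertwiners
\[
I_\mm=\frac{\dim(\beta)}{\dA^2\dB^2\dR^2}\cdot D_{R[\mm]|_Z}
\]
form a basis of $\Hom(\Theta^B,\Theta^A)$ and satisfy
\[
F(I_\mm)=I_\mm,\qquad I_\mm*I_{\mm'}=\delta_{\mm\mm'}I_\mm,\qquad \sum_\mm I_\mm=W^AW^{B*}.
\]
The operators $E_\mm=\chi(I_\mm)$ are precisely the minimal central projections of $M$.
\end{theorem}
\end{shaded}

The proof will also yield the following known facts \cite{EP03,FRS02,KR08}.

\begin{corollary}\label{c:count}
The number of inequivalent irreducible $\BA$-$\BB$-bimodules is $\dim\Hom(\Theta^B,\Theta^A)$, and $d_{Z[\BA]}=\dR$.
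\end{corollary}

\subsection{Ring operators}

In this subsection and the next, $\BA$ and $\BB$ are arbitrary Q-systems in $\cC$. For $f\in\Hom(\beta B,A\beta)$ we let the ring enclose an additional $\Theta$-line:
\[
f^\sharp=(1_A\times\eps_{\beta,\Theta})(f\times1_\Theta),\qquad
L_\Theta(f)=L(f^\sharp)=
\dia{
\draw[thick] (-.5,-.6) arc(270:90:.6)--(1.5,.6) arc(90:-90:.6);
\draw[ov] (0,-1.9)--(0,1.6);
\draw[ov,gray] (1,-1.9)--(1,1.6);
\draw[ov] (-.5,-.6)--(1.5,-.6);
\node[bx] at (0,-.6) {$f$};
\node at (-.45,1.3) {$A$}; \node at (-.45,-1.6) {$B$};
\node at (1.45,1.3) {$\Theta$}; \node at (2.5,0) {$\beta$};
}\in\Hom(B\Theta,A\Theta).
\]
Diagrams are read from bottom to top. They serve only as illustrations.

\begin{lemma}\label{l:ring}
Both $L$ and $L_\Theta$ obey the rules
\begin{align}
L\big((1_\lambda\times t)f\big)&=L\big(f(t\times1_\mu)\big)&&\text{for } f:\gamma\mu\to\lambda\beta,\ t:\beta\to\gamma,\label{cyc}\\
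L(f)L(g)&=L\big((f\times1_\gamma)(1_\beta\times g)\big)&&\text{for } f:\beta\mu\to\lambda\beta,\ g:\gamma\nu\to\mu\gamma.\label{comp}
\end{align}
Moreover,
\begin{equation}\label{DRm}
D_{R[\mm]}=\dR\cdot L_\Theta(m^\flat),\qquad P_A=\dA^{-1}\cdot L_\Theta(x_Ax_A^*).
\end{equation}
\end{lemma}

\begin{proof}
Eq.~\eqref{cyc} is naturality of the braiding and cyclicity of $\LTr$. On the right-hand side of \eqref{comp}, the trace over $\beta$ gives $\eps_{\lambda,\gamma}(L(f)\times1_\gamma)g=(1_\gamma\times L(f))\eps_{\mu,\gamma}g$, and the trace over $\gamma$ then gives $L(f)L(g)$. By naturality, $\sharp$ respects the operations in both rules, so they hold for $L_\Theta$.

By \eqref{Rm},
\[
\wh m^\flat=\wh m_l\wh m_r^*=\big((m^\flat)^\sharp\times1_\Theta\big)(1_\beta\times g),\qquad
g=(1_B\times XX^*)(\eps_{B,\Theta}^*\times1_\Theta).
\]
So $D_{R[\mm]}=L_\Theta(m^\flat)L(g)$. Using $\eps_{\Theta,\Theta}X=X$, naturality and \eqref{trx}, we get
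\[
L(g)=\LTr_\Theta\big[(\eps_{B,\Theta}\times1)(1_B\times XX^*)(\eps_{B,\Theta}^*\times1)\big]
=1_B\times\LTr_\Theta(XX^*)=\dR\cdot1 .
\]
The formula for $P_A$ is the case of the trivial bimodule, by \eqref{defP}.
\end{proof}

By \eqref{cyc}, $D_\mm$ depends only on the equivalence class of $\mm$. So nothing was lost by restricting to standard bimodules.

The next lemma is the key step. The convolution on $\Hom(B\Theta,A\Theta)$ refers to the Q-systems $R[\BA]$ and $R[\BB]$.

\begin{lemma}\label{l:slide}
For every $T\in\Hom(B\Theta,A\Theta)$ and $\rho\in\cC$ there is $T_\rho\in\Hom(\rho B,A\rho)$ such that
\[
L_\Theta(f)*T=L_\Theta(f*T_\rho)\qquad\text{for all } f\in\Hom(\rho B,A\rho).
\]
\end{lemma}

\begin{proof}
We pull the ring past the two upper vertices, and collect $T$ and the $\Theta$-bubble in one box $H$:
\[
\dia{
\draw[thick] (-.5,-.5) arc(270:90:.5)--(1.5,.5) arc(90:-90:.5);
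\draw[ov,gray] (1,-1)--(1,1) arc(180:0:1.5)--(4,-1) arc(0:-180:1.5);
\draw[thick,gray] (2.5,2.5)--(2.5,3.2) (2.5,-2.5)--(2.5,-3.2);
\draw[ov] (0,-1)--(0,1) arc(180:0:1.5)--(3,-1) arc(0:-180:1.5);
\draw[thick] (1.5,2.5)--(1.5,3.2) (1.5,-2.5)--(1.5,-3.2);
\draw[ov] (-.5,-.5)--(1.5,-.5);
\fill (1.5,2.5) circle(.12) (1.5,-2.5) circle(.12);
\fill[gray] (2.5,2.5) circle(.12) (2.5,-2.5) circle(.12);
\node[bx] at (0,-.5) {$f$};
\node[bx,minimum width=8mm] at (3.5,0) {$T$};
}\quad=\quad
\dia{
\draw[thick] (-.5,-.5) arc(270:90:1.25)--(3.6,2) arc(90:-90:1.25);
\draw[ov,gray] (3,-3.2)--(3,3.2);
\draw[ov] (1,1.2)--(1,3.2);
\draw[thick] (0,-1.2)--(0,.2) arc(180:0:1)--(2,-1.2) arc(0:-180:1) (1,-2.2)--(1,-3.2);
\draw[thick] (-.5,-.5)--(3.6,-.5);
\fill (1,1.2) circle(.12) (1,-2.2) circle(.12);
\node[bx] at (0,-.5) {$f$};
\node[bx,minimum width=8mm] at (2.5,-.5) {$H$};
}
\]
Then we show that $H$ acts trivially on the $\Theta$-line.

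In formulae, let $U=\eps_{A\Theta,\rho}(1_A\times\eps_{\rho,\Theta})$, so that $L_\Theta(f)=\LTr_\rho[U(f\times1_\Theta)]$. By definition,
\[
L_\Theta(f)*T=\LTr_\rho\big[(1_\rho\times\wh x_A^*)(\eps_{A\Theta,\rho}\times1_{A\Theta})\cdot(1_{A\Theta\rho}\times T)\cdot(f^\sharp\times1_{B\Theta})(1_\rho\times\wh x_B)\big].
\]
The properties of the braiding give
\[
(\eps_{\rho,\Theta}\times1_{B\Theta})(1_\rho\times\ell_B)=\ell_{\rho B},\qquad
(\ell_A\times1_\rho)(1_A\times\eps_{\rho,\Theta})=(1_{\Theta A}\times\eps_{\rho,\Theta})\ell_{A\rho}.
\]
So the last and the first of the three factors under the trace are
\begin{align*}
(f^\sharp\times1_{B\Theta})(1_\rho\times\wh x_B)&=(1_A\times\ell_{\rho B})\big((f\times1_B)(1_\rho\times x_B)\times1_\Theta\big),\\
(1_\rho\times\wh x_A^*)(\eps_{A\Theta,\rho}\times1_{A\Theta})&=\eps_{A\Theta,\rho}(\wh x_A^*\times1_\rho)(1_{A\Theta}\times\eps_{A\Theta,\rho}^*)\\
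&=U(x_A^*\times1_{\rho\Theta})(1_A\times\ell_{A\rho}^*)(1_{A\Theta}\times U^*).
\end{align*}
With $H=\ell_{A\rho}^*\big(1_\Theta\times U^*(1_\rho\times T)\big)\ell_{\rho B}$, which does not depend on $f$, we obtain
\begin{equation}\label{slid}
L_\Theta(f)*T=\LTr_\rho\big[U(x_A^*\times1_{\rho\Theta})(1_A\times H)\big((f\times1_B)(1_\rho\times x_B)\times1_\Theta\big)\big].
\end{equation}

Put $K=\eps_{A\rho,\Theta}H\eps_{\rho B,\Theta}^*\in\Hom(\Theta\rho B,\Theta A\rho)$. By the second form of \eqref{ell}, $K=(X^*\times1)(1_\Theta\times K_0)(X\times1)$ for some $K_0\in\Hom(\Theta\rho B,\Theta A\rho)$. The Frobenius property and associativity of $\BR$ therefore give
\[
K(X^*\times1_{\rho B})=(X^*\times1_{A\rho})(1_\Theta\times K).
\]
By \eqref{R1}, $K(W\times1_{\rho B})=W\times T_\rho$ for some $T_\rho\in\Hom(\rho B,A\rho)$. Composing the last display with $1_\Theta\times W\times1_{\rho B}$, we find $K=1_\Theta\times T_\rho$. Hence $H=T_\rho\times1_\Theta$, and the right-hand side of \eqref{slid} is $L_\Theta(f*T_\rho)$.
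\end{proof}

\subsection{The Fourier transform}

\begin{shaded}
\begin{proposition}\label{p:fourier}
The map
\[
\cF:\bigoplus_\rho\Hom(\rho B,A\rho)\to\Hom(B\Theta,A\Theta),\qquad
\cF(f)=\dR^{-1}\sum_\rho\dim(\rho)\,L_\Theta(f_\rho),
\]
is an isomorphism of convolution algebras.
\end{proposition}
\end{shaded}

\begin{proof}
Let $e=(e_\rho)$ be the unit. Since $L_\Theta(e_\rho)=w_Aw_B^*\times\LTr_\rho(\eps_{\Theta,\rho}\eps_{\rho,\Theta})$, Eq.~\eqref{R3} says that $\cF(e)=\wh w_A\wh w_B^*$, which is the unit of $\Hom(B\Theta,A\Theta)$. Write $T_\bullet=(T_\rho)$. By Lemma~\ref{l:slide},
\[
\cF(f)*T=\cF(f*T_\bullet).
\]
For $f=e$ this reads $T=\cF(T_\bullet)$. So $\cF$ is surjective, hence bijective by \eqref{R2}. For $T=\cF(g)$ it follows that $T_\bullet=g$, and so $\cF(f)*\cF(g)=\cF(f*g)$.
\end{proof}

By Lemma~\ref{l:free}(ii), the domain of $\cF$ is $\bigoplus_\rho\End_{\BA\BB}(A\rho B)$ with the opposite product. It remains to compute the images of the isotypic projections.

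\begin{proposition}\label{p:idem}
As $\mm=(\beta,m)$ runs over the inequivalent irreducible $\BA$-$\BB$-bimodules, the intertwiners
\[
J_\mm=\frac{\dim(\beta)}{\dA\dB\dR}\cdot L_\Theta(m^\flat)
\]
satisfy $J_\mm*J_{\mm'}=\delta_{\mm\mm'}J_\mm$, and form a basis of $P_A\Hom(B\Theta,A\Theta)P_B$.
\end{proposition}

\begin{proof}
For each $\mm$ and $\rho$, choose a basis $s_i$ of the morphisms $\mm\to A\rho B$ with $s_j^*s_i=\delta_{ij}1_\beta$. (We suppress the labels $\mm$ and $\rho$.) Let $t_i\in\Hom(\beta,\rho)$ correspond to $s_i$. By Lemma~\ref{l:free}, the elements
\[
f_{ij}=(1_A\times t_i)m^\flat(t_j^*\times1_B),\qquad \wt{f_{ij}}=s_is_j^*,
\]
taken for all $\mm$ and $\rho$, span the domain of $\cF$. The sums $z_\mm=\sum_{\rho,i}f_{ii}$ correspond to the isotypic projections, so they are mutually orthogonal idempotents. They are nonzero because $\beta$ contains some $\rho$.

Lemma~\ref{l:free}(iii) gives $\dA\dB\dim(\rho)\cdot t_it_j^*=\dim(\beta)\,\delta_{ij}1_\rho$. Thus the $t_i^*$, rescaled accordingly, form an orthonormal basis of isometries in $\Hom(\rho,\beta)$. Summing their range projections over $i$ and $\rho$ yields
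\[
\sum_{\rho,i}\dim(\rho)\,t_i^*t_i=\frac{\dim(\beta)}{\dA\dB}\cdot1_\beta .
\]
By \eqref{cyc},
\[
\cF(z_\mm)=\dR^{-1}\sum_{\rho,i}\dim(\rho)\,L_\Theta\big((1_A\times t_i^*t_i)m^\flat\big)=J_\mm .
\]
By Prop.~\ref{p:fourier}, the $J_\mm$ are nonzero orthogonal idempotents, hence linearly independent.

Also by Prop.~\ref{p:fourier}, the $L_\Theta(f_{ij})$ span $\Hom(B\Theta,A\Theta)$. Using \eqref{DRm} and \eqref{comp}, then the morphism property of $s_i$ and $s_j$, and then \eqref{cyc}, we compute
\begin{align*}
\dA\dB\cdot P_AL_\Theta(f_{ij})P_B&=L_\Theta\big((x_A\times1_{\rho B})\,\wt{f_{ij}}\,(1_{A\rho}\times x_B^*)\big)\\
&=L_\Theta\big((1_A\times s_i)m_lm_r^*(s_j^*\times1_B)\big)=\delta_{ij}\,L_\Theta(m^\flat).
\end{align*}
So $P_A\Hom(B\Theta,A\Theta)P_B$ is exactly the span of the $J_\mm$.
\end{proof}

\subsection{The minimal central projections}

\begin{proof}[Proof of Thm.~\ref{t:main} and Cor.~\ref{c:count}]
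What is left is to track the normalizations. Since $\BA$ is simple, its trivial bimodule is irreducible. By \eqref{DRm}, the corresponding idempotent of Prop.~\ref{p:idem}, for the pair $\BA$, $\BA$, is $(\dA/\dR)P_A$. So in \eqref{defZ} we have $n=S^*(P_A*P_A)S=(\dR/\dA)\cdot1$. Then
\[
d_{Z[\BA]}=W^{A*}W^A=d_{Z[\BA]}^{-1}\cdot\frac{\dR}{\dA}\cdot\wh w_A^*\wh w_A=\frac{\dR^2}{d_{Z[\BA]}},
\]
that is, $d_{Z[\BA]}=\dR$. Eq.~\eqref{defZ} becomes
\begin{equation}\label{Z}
W^A=\dA^{-\frac12}\cdot S_A^*\wh w_A,\qquad X^A=\dA^{\frac12}\cdot(S_A^*\times S_A^*)\wh x_AS_A,
\end{equation}
and likewise for $\BB$.

Consider the map $\pi(T)=(\dA\dB)^{-1/2}S_A^*TS_B$. It takes $P_A\Hom(B\Theta,A\Theta)P_B$ bijectively onto $\Hom(\Theta^B,\Theta^A)$. For $T,T'$ in the former space, \eqref{Z} gives $\pi(T)*\pi(T')=\pi(T*T')$. By Prop.~\ref{p:idem}, the $\pi(J_\mm)$ are therefore a basis of $\Hom(\Theta^B,\Theta^A)$ consisting of orthogonal idempotents. This proves Cor.~\ref{c:count}.

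Next, $R^B=X^BW^B=(S_B^*\times S_B^*)\wh r_B$, so that $R^{B*}(S_B^*\times1)=\wh r_B^*(1\times S_B)$ by \eqref{Pr}. With \eqref{defres}, this gives $m_Z^\flat=(\dA\dB)^{1/2}(S_A^*\times1)\wh m^\flat(1\times S_B)$. By naturality and \eqref{DRm},
\[
D_{R[\mm]|_Z}=(\dA\dB)^{\frac12}\,S_A^*D_{R[\mm]}S_B
=\dA\dB\dR\cdot\pi\big(L_\Theta(m^\flat)\big)=\frac{\dA^2\dB^2\dR^2}{\dim(\beta)}\cdot\pi(J_\mm).
\]
Hence $I_\mm=\pi(J_\mm)$.

A basis of orthogonal idempotents sums to the unit, which is $W^AW^{B*}$. By Lemma~\ref{l:chi}, the $E_\mm$ are a basis of orthogonal idempotents of the commutative C* algebra $M'\cap M=N'\cap M$. Idempotents in a commutative C* algebra are selfadjoint. So $F(I_\mm)=I_\mm$, and the $E_\mm$ are the minimal central projections.
\end{proof}

\begin{shaded}
\begin{example}[The trivial Q-systems]
Let $A=B=\id$, so that both full centres equal $\BR$. The domain of $\cF$ is the algebra of functions on the sectors of $\cC$, and $I_\rho=\dim(\rho)\dR^{-1}L_\Theta(1_\rho)$ is the image of the delta function at $\rho$. On $\sigma\otimes\bar\sigma\prec\Theta$ it acts as the number $\dim(\rho)S_{\rho,\sigma}/\dim(\sigma)$, where $S_{\rho,\sigma}=\dR^{-1}\Tr(\eps_{\sigma,\rho}\eps_{\rho,\sigma})$. If one inserts the explicit form of $X$, the relation $I_\rho*I_{\rho'}=\delta_{\rho\rho'}I_\rho$ becomes the Verlinde formula
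\[
\sum_{\sigma,\sigma'}N_{\sigma\sigma'}^\tau\,S_{\rho,\sigma}S_{\rho',\sigma'}=\delta_{\rho\rho'}\,\frac{S_{\rho,\tau}}{S_{\rho,\id}} .
\]
\end{example}
\end{shaded}

\section{Conclusions}

The minimal central projections of the braided product of two full centres are the Fourier transforms of the isotypic projections of the free bimodules. Their orthogonality and completeness are thus inherited from the decomposition of a bimodule into irreducibles.

The argument also shows where each hypothesis is needed. Modularity enters once, in \eqref{R3}, to write the unit as a sum of rings. Simplicity of $\BA$ and $\BB$ enters only in the normalization of the full centres: Props.~\ref{p:fourier} and \ref{p:idem} hold for arbitrary Q-systems.

\end{document}
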